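\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ccc}{$c^3$}

\begin{document}

\title{Locally testable codes with unpredictable queries cannot have constant rate and distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em density} of a tester for a locally testable code (LTC) of length $n$ is the number of its distinct local views divided by $n$. Dinur and Kaufman proved that a $3$-query tester of density $d$ forces rate $O(1/\sqrt d)$, and that a $q$-query tester of density $dn^{q-2}$ forces rate $O(1/d)$. They assumed that the tester has no weights and that the last symbol of each local view is determined by the others.

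We determine the tradeoff between density and rate for every $q\ge3$: a binary code with constant distance and a $q$-query tester of density $dn^{q-3}$ has rate $O(1/\sqrt d)$, and this is tight up to a constant factor for every $d$. Neither of the two assumptions is needed:
\begin{itemize}
\item The tester may have weights, with density measured by min-entropy. In fact it suffices that no two queries can be guessed from the other $q-2$ with probability above $1/d$.
\item The constraints may be arbitrary predicates.
\end{itemize}
Over larger alphabets the same bound holds for dense testers in which the last symbol is determined by the others. For arbitrary constraints over such alphabets, we show that the tight tradeoff is rate $1/d$ at density $dn^{q-2}$.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet. A code $C\subseteq\Sigma^n$ has rate $\log_{\card\Sigma}\card C/n$. It has distance $\delta$ if $\dist(x,y)\ge\delta$ for all distinct $x,y\in C$, where $\dist$ is relative Hamming distance.

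A {\em $q$-query tester} for $C$ draws a {\em test} $h=(h_1,\ldots,h_q)\in[n]^q$ from some distribution $\mu$, reads the local view $w_h$ of the given word $w$, and accepts or rejects. Codewords must always be accepted. We call it a {\em $(\tau,\eps)$-tester} if
\[
\dist(w,C)\ge\tau\qquad\Longrightarrow\qquad \Pr_{h\sim\mu}[h\hbox{ rejects }w]\ge\eps .
\]
We assume throughout that $\eps>0$ and $0<\tau n\le\lfloor\delta n/2\rfloor$, that is, $\tau\le\delta/2$ up to rounding. We also assume that $h$ rejects $w$ exactly when $w_h$ is not the local view of a codeword. This loses nothing, since no other view may be rejected.

Locally testable codes (LTCs) with constant rate, constant distance and a constant number of queries are called \ccc-LTCs. They were constructed by Dinur, Evra, Livne, Lubotzky and Mozes~\cite{DELLM} and by Panteleev and Kalachev~\cite{PK}. Building on~\cite{FK}, First and Lazarovici~\cite{FL} showed that three queries suffice over the binary alphabet and two suffice over every larger one. It is then natural to ask what the tester of such a code must look like.

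\paragraph{Dense testers.}
Dinur and Kaufman~\cite{DK} showed that it cannot have too many tests. They consider {\em non-weighted} testers, which pick a uniformly random hyperedge of a hypergraph $([n],E)$ whose hyperedges have size at most $q$, and they define the density to be $\card E/n$. They require the constraints to be {\em last-one-fixed} (LOF): no two local views accepted by a test differ in exactly one coordinate. Under these assumptions they bound the rate by $O(1/\sqrt d)$ for $q=3$ and density $d$, and by $O(1/d)$ for $q>3$ and density $dn^{q-2}$.

Their paper leaves three questions open. The first is the right threshold for $q>3$. Padding a $3$-query \ccc-LTC with dummy queries gives density $n^{q-3}$, a factor of $n$ below the point where their bound starts to apply, and they suggest that $n^{q-3}$ is the truth. The second is whether the LOF assumption can be removed. The third is whether some definition of density, perhaps through min-entropy, can handle weights. We answer all three, using the following definition.

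\begin{definition}[Density, spread]
A tester with distribution $\mu$ has {\em density} $\Delta$ if $\mu(h)\le 1/(\Delta n)$ for every $h\in[n]^q$. It has {\em $j$-spread} $d$ if for every set $J\subseteq[q]$ of $j$ positions,
\[
\sum_{\rho\in[n]^{[q]\setminus J}}\ \max_{y\in[n]^J}\ \Pr_{h\sim\mu}\big[h_{[q]\setminus J}=\rho\hbox{ and }h_J=y\big]\ \le\ \frac1d .
\]
\end{definition}

The sum is the best probability of guessing the queries in $J$ after seeing all the other queries. Its negative logarithm is the average conditional min-entropy of~\cite{DORS}. The sum is at least $n^{-j}$, so $d\le n^j$.

A non-weighted tester has density $\card E/n$ in this sense too: list each hyperedge as one $q$-tuple, repeating a vertex if necessary. Since the sum has $n^{q-j}$ terms,
\begin{equation}\label{eq:spread}
\hbox{density }dn^{q-1-j}\quad\Longrightarrow\quad j\hbox{-spread }d .
\end{equation}
Spread is a much weaker requirement than density. For example, partition the coordinates into blocks of size $\sqrt d$, let a tester choose one of $O(n)$ tuples of blocks, and let it query an independent uniform coordinate in each chosen block. It has $2$-spread $d$, and only $O(d^{q/2}n)$ tests.

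\subsection{Our results}
In what follows, the constants in $O(\cdot)$ depend only on $q$, $\eps$ and $\card\Sigma$. Our main result concerns binary codes and makes no assumption about the constraints.

\begin{theorem}\label{thm:main}
Let $q\ge3$, and let $C\subseteq\bits^n$ have distance $\delta$ and a $q$-query $(\tau,\eps)$-tester with $2$-spread $d$. Then
\[
\log_2\card C\ \le\ \frac{q^23^q}{\eps}\cdot\frac n{\sqrt d}+\frac{16q^2}{\eps^2}.
\]
In particular, if the tester has density $dn^{q-3}$ then the rate of $C$ is $O(1/\sqrt d)$.
\end{theorem}

Thus density $\omega(n^{q-3})$ already forces vanishing rate. At density $n^{q-2}$, where the bound of~\cite{DK} for $q>3$ is trivial, the rate is $O(1/\sqrt n)$. The theorem also says that every tester of a binary \ccc-LTC has two queries that can be guessed from the others with constant probability.

For general alphabets the answer depends on the constraints.

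\begin{theorem}\label{thm:sigma}
Let $q\ge3$, and let $C\subseteq\Sigma^n$ have distance $\delta$ and a $q$-query $(\tau,\eps)$-tester.
\begin{enumerate}
\item If the tester has LOF constraints and density $dn^{q-3}$, then the rate of $C$ is $O(1/\sqrt d)$.
\item If the tester has $1$-spread $d$, and in particular if it has density $dn^{q-2}$, then the rate of $C$ is $O(1/d)$.
\end{enumerate}
\end{theorem}

\paragraph{Tightness.}
The dependence on $d$ and on $n$ in these bounds is optimal.

\begin{theorem}\label{thm:tight}
For every $q\ge3$ and every alphabet $\Sigma$ with $\card\Sigma\ge3$ there are $\delta,\eps,c>0$ such that for every $d\ge1$, each of the following exists for infinitely many $n$.
\begin{enumerate}
\item A linear code in $\bits^n$ with distance $\delta$ and rate at least $c/\sqrt d$, having a non-weighted $q$-query $(\delta/3,\eps)$-tester with LOF constraints and density $dn^{q-3}$.
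\item A code in $\Sigma^n$ with distance $\delta$ and rate at least $c/d$, having a non-weighted $q$-query $(\delta/3,\eps)$-tester with density $dn^{q-2}$.
\end{enumerate}
\end{theorem}

\paragraph{Related work.}
Ben-Sasson and Viderman~\cite{BV} studied binary linear codes in which every coordinate lies in $d$ dual codewords of weight three. When all columns of the generating matrix have the same multiplicity they bounded the rate by $O(\log d/\sqrt d)$. Iceland and Samorodnitsky~\cite{IS} improved this to $2/\sqrt d$, and also gave a bound in terms of the maximal multiplicity. These results assume a minimum degree in place of soundness, and they are specific to three queries and to linear codes. For $q>3$ we know of no earlier improvement on~\cite{DK}.

Our proofs use several existing ideas. Revealing random coordinates, and applying the tester to a hybrid of two codewords that remain consistent with them, is the approach of~\cite{DK}. Ben-Sasson, Goldreich and Sudan~\cite{BGS} used an implication graph to rule out binary $2$-query LTCs, and Lemma~\ref{lemma:hybrid} adapts their argument. Tracking the shorter constraints created by a partial assignment is familiar from satisfiability testing~\cite{AS,BS} and from hypergraph containers~\cite{BMS,ST}. The second part of Theorem~\ref{thm:sigma} is a simple argument of this kind. The main new step is to measure progress by the minimal patterns that the remaining codewords avoid (Lemmas~\ref{lemma:critical} and~\ref{lemma:hybrid}). Theorem~\ref{thm:tight} applies Goldreich's duplication and the padding argument, both described in~\cite[Section 4]{DK}, to the codes of~\cite{FL}, followed by random sparsification as in~\cite{GS}.

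\section{Binary LTCs with unpredictable pairs of queries cannot be \ccc}\label{sec:binary}

This section is devoted to the main theorem, restated here.

\medskip\noindent{\bf Theorem~\ref{thm:main}.~}{\em
Let $q\ge3$, and let $C\subseteq\bits^n$ have distance $\delta$ and a $q$-query $(\tau,\eps)$-tester with $2$-spread $d$. Then $\log_2\card C\le q^23^qn/(\eps\sqrt d)+16q^2/\eps^2$. In particular, if the tester has density $dn^{q-3}$ then the rate of $C$ is $O(1/\sqrt d)$.}\medskip

The algorithm in Figure~\ref{fig:alg} reads random coordinates of a codeword until the codeword is identified. We show that for a random codeword it halts after $O(n/\sqrt d)$ steps on average. Only Lemma~\ref{lemma:hybrid} needs the alphabet to be binary, so we state everything else over an arbitrary $\Sigma$.

\begin{figure}[h]
\centering\fbox{\begin{minipage}{5.4in}
\begin{enumerate}
\item[0.] {\bf Init:} The input is a codeword $x\in C$. Set $D_0=C$ and $t=0$.
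\item If $\card{D_t}=1$, halt.
\item {\bf Sample:} Pick $i_{t+1}\in[n]$ uniformly, independently of the past.
\item {\bf Filter:} Set $D_{t+1}=\{z\in D_t : z_{i_{t+1}}=x_{i_{t+1}}\}$. Increase $t$ by one and return to step 1.
\end{enumerate}
\end{minipage}}
\caption{\label{fig:alg}Identifying a codeword from random coordinates}
\end{figure}

For the analysis we keep sampling after the algorithm halts, so that $D_t$ is defined for all $t\ge0$. Note that $x\in D_t$ always.

\begin{lemma}\label{lemma:bound}
If the input is uniform in $C$, then $\log_{\card\Sigma}\card C\le\sum_{t\ge0}\Pr[\card{D_t}\ge2]$.
\end{lemma}
\begin{proof}
The sum is the expected number of symbols read before halting. Fix a sequence $i_1,i_2,\ldots$ that contains every coordinate, as happens almost surely. If the string read on input $x$ is a prefix of the string read on input $y$, then $y$ lies in the final set $\{x\}$, so $y=x$. The $\card C$ strings thus form a prefix-free code. By Kraft's inequality their average length is at least $\log_{\card\Sigma}\card C$.
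\end{proof}

We need two definitions. The first describes the local constraints satisfied by a subcode.

\begin{definition}
A {\em pattern} is a partial function from $[n]$ to $\Sigma$. A nonempty set $D\subseteq C$ {\em realizes} a pattern if some word of $D$ extends it. An {\em obstruction} of $D$ is a pattern that $D$ does not realize, although $D$ realizes each of its proper sub-patterns.

For $x\in D$, a test $h$ is {\em critical} for $(D,x)$ if $D$ has an obstruction that is defined only on coordinates of $h$ and agrees with $x$ on at least two coordinates. Let $\beta(D,x)$ be the probability that $h\sim\mu$ is critical for $(D,x)$.
\end{definition}

\begin{definition}
A coordinate is {\em free} in $D$ if it is not constant on $D$. Two free coordinates $u,v$ are {\em equivalent} if $z_u=z'_u\Leftrightarrow z_v=z'_v$ for all $z,z'\in D$. Set $\gamma=\eps/(4q)$. We say that $D$ is {\em fine} if each equivalence class has at most $\gamma n$ coordinates.
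\end{definition}

\begin{lemma}\label{lemma:fine}
For every input $x\in C$, $\sum_{t\ge0}\Pr[D_t\hbox{ is not fine}]\le1/\gamma^2$.
\end{lemma}
\begin{proof}
If $D_t$ has a class of size above $\gamma n$, then $i_{t+1}$ falls in it with probability at least $\gamma$, and then no coordinate of the class is free in $D_{t+1}$. The expected number of free coordinates therefore drops at step $t$ by at least $\gamma^2n\Pr[D_t\hbox{ is not fine}]$. The total drop is at most $n$.
\end{proof}

The next lemma is where spread is used. It says that critical tests have small total weight over the whole run.

\begin{lemma}\label{lemma:critical}
If the tester has $2$-spread $d$, then for every input $x\in C$,
\[
\sum_{t\ge0}\E[\beta(D_t,x)]\ \le\ \frac{q^2(\card\Sigma+1)^q}{4}\cdot\frac n{\sqrt d}.
\]
\end{lemma}

Soundness, on the other hand, forces many tests to be critical as long as two codewords remain.

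\begin{lemma}\label{lemma:hybrid}
Let $\Sigma=\bits$, let $D\subseteq C$ be fine, and let $x,y\in D$ be distinct. Then $\beta(D,x)+\beta(D,y)\ge\eps/2$.
\end{lemma}

We first derive the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on a uniformly random $X\in C$. Conditioned on $i_1,\ldots,i_t$ and on $D_t=D$, the word $X$ is uniform in $D$. If $D$ is fine and $\card D\ge2$, then averaging Lemma~\ref{lemma:hybrid} over all pairs of distinct words gives $\E_{x\in D}[\beta(D,x)]\ge\eps/4$. Hence
\[
\Pr[\card{D_t}\ge2]\ \le\ \frac4\eps\,\E[\beta(D_t,X)]+\Pr[D_t\hbox{ is not fine}].
\]
Summing over $t$ and applying Lemmas~\ref{lemma:bound}, \ref{lemma:fine} and~\ref{lemma:critical} gives the bound on $\log_2\card C$. The last sentence of the theorem follows from~\eqref{eq:spread} and from $d\le n^2$.
\end{proof}

It remains to prove Lemmas~\ref{lemma:critical} and~\ref{lemma:hybrid}.

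\subsection{Proof of Lemma~\ref{lemma:critical}}\label{sec:critical}

Fix the input $x$. For a pattern $\sigma$, let $D_t^\sigma$ be the set of words in $D_t$ that extend $\sigma$, and put
\[
L_t(\sigma)=\{u\in[n] : \hbox{no }z\in D_t^\sigma\hbox{ has }z_u=x_u\}.
\]
Let $\lambda_t(\sigma)=\card{L_t(\sigma)}$ if $D_t$ realizes $\sigma$, and $\lambda_t(\sigma)=0$ otherwise. Let $G_t(\sigma)$ be the graph on $[n]\setminus L_t(\sigma)$ in which $\{u,v\}$ is an edge if no $z\in D_t^\sigma$ has both $z_u=x_u$ and $z_v=x_v$. We write $\card{G_t(\sigma)}$ for its number of edges, and drop $\sigma$ when it is fixed. The following are immediate from the definitions.
\begin{itemize}
\item $L_t\subseteq L_{t+1}$. If $D_t$ does not realize $\sigma$, then $L_t=[n]$ and $G_t$ is empty.
\item If $i_{t+1}\in L_t$, then $D_{t+1}$ does not realize $\sigma$, and neither does any later set.
\item If $i_{t+1}=v\notin L_t$, then all neighbors of $v$ in $G_t$ enter $L_{t+1}$.
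\end{itemize}
So a large $G_t$ makes $L_t$ grow quickly, and a large $L_t$ soon eliminates $\sigma$. The next two claims quantify this.

\begin{claim}\label{claim:L}
For every pattern $\sigma$, $\sum_{t\ge0}\E[\lambda_t(\sigma)]\le n$.
\end{claim}
\begin{proof}
The event that $D_t$ realizes $\sigma$ and $i_{t+1}\in L_t$ has probability $\E[\lambda_t]/n$. These events are disjoint for different $t$.
\end{proof}

\begin{claim}\label{claim:G}
For every pattern $\sigma$ and every real $K>0$,
\[
\sum_{t\ge0}\E\big[\min(1,\card{G_t(\sigma)}/K^2)\big]\le 3n/K .
\]
\end{claim}
\begin{proof}
First, every graph $G$ satisfies
\begin{equation}\label{eq:graph}
\sum_v\min(\deg v,K)\ \ge\ \min(\card G,K^2).
\end{equation}
Indeed, let $B$ be the set of vertices of degree above $K$. If $\card B\ge K$, the sum is at least $K^2$. Otherwise at most $\card B^2\le K\card B$ edges lie inside $B$, and every other edge counts towards the degree of a vertex outside $B$. So the sum is at least $\card G$.

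Let $Y_t=\min(1,\card{G_t}/K^2)$. If $\card{L_t}\ge K$ then $Y_t\le\lambda_t/K$, because $Y_t=0$ unless $D_t$ realizes $\sigma$. By Claim~\ref{claim:L},
\[
\sum_t\E\big[Y_t\cdot\mathbf 1_{\card{L_t}\ge K}\big]\le n/K .
\]
For the remaining times, consider $\Phi_t=\min(\card{L_t},2K)$, which is non-decreasing and lies in $[0,2K]$. If $\card{L_t}<K$ and $i_{t+1}$ is a vertex $v$ of $G_t$, then $\Phi_{t+1}-\Phi_t\ge\min(\deg v,K)$. By~\eqref{eq:graph},
\[
\E[\Phi_{t+1}-\Phi_t\mid i_1,\ldots,i_t]\ \ge\ \frac{K^2}n\cdot Y_t\cdot\mathbf 1_{\card{L_t}<K}.
\]
Taking expectations and summing gives $\sum_t\E[Y_t\cdot\mathbf 1_{\card{L_t}<K}]\le2n/K$.
\end{proof}

Now suppose that $h$ is critical for $(D_t,x)$, through an obstruction $\pi$ that agrees with $x$ on two distinct coordinates. Choose positions $a<b$ such that these coordinates are $h_a$ and $h_b$, and let $\rho$ be the tuple of the other $q-2$ queries. Let $\sigma$ be $\pi$ with $h_a$ and $h_b$ deleted from its domain. Then $\sigma$ belongs to the set $P(\rho)$ of patterns defined only on coordinates of $\rho$, and $\card{P(\rho)}\le(\card\Sigma+1)^{q-2}$. The proper sub-patterns of $\pi$ are realized, so $h_a,h_b\notin L_t(\sigma)$. Since $\pi$ itself is not realized, $\{h_a,h_b\}$ is an edge of $G_t(\sigma)$.

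For given $a<b$, let $p(\rho)=\max_{u,v}\Pr[h_a=u,\,h_b=v\mid\rho]$. The spread assumption says that $\E_\rho[p(\rho)]\le1/d$. An edge can be ordered in two ways, so a union bound gives
\[
\beta(D_t,x)\ \le\ \sum_{a<b}\E_\rho\sum_{\sigma\in P(\rho)}\min\big(1,\,2p(\rho)\card{G_t(\sigma)}\big).
\]
Take the expectation over the samples, sum over $t$, and apply Claim~\ref{claim:G} to each $\rho$ and $\sigma$ with $K=(2p(\rho))^{-1/2}$. By Jensen's inequality,
\[
\sum_t\E[\beta(D_t,x)]\ \le\ \sum_{a<b}(\card\Sigma+1)^{q-2}\cdot3n\,\E_\rho\sqrt{2p(\rho)}\ \le\ \frac{q^2}2(\card\Sigma+1)^{q-2}\cdot\frac{3\sqrt2\,n}{\sqrt d}.
\]
The lemma follows because $(\card\Sigma+1)^2\ge9$ and $3\sqrt2/18<1/4$.\qed

\subsection{Proof of Lemma~\ref{lemma:hybrid}}

Let $m=\lfloor\delta n/2\rfloor\ge1$. A word that differs from a codeword in exactly $m$ coordinates differs from every other codeword in at least $\delta n-m\ge m$ coordinates. It is therefore rejected with probability at least $\eps$. We need a version of this with some slack, which holds over any alphabet.

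\begin{claim}\label{claim:far}
If $w$ differs from a codeword $x$ exactly on a set $A$ with $m-\gamma n\le\card A\le m$, then $w$ is rejected with probability at least $\eps/2$.
\end{claim}
\begin{proof}
Let $Q$ consist of the $m-\card A$ coordinates outside $A$ that are least likely to be queried. There are at least $n/2$ coordinates outside $A$, and their query probabilities sum to at most $q$. So a test meets $Q$ with probability at most $2q\card Q/n\le2q\gamma=\eps/2$. Changing $w$ at every coordinate of $Q$ gives a word that differs from $x$ in exactly $m$ coordinates. That word is rejected with probability at least $\eps$, and every test that rejects it and misses $Q$ also rejects $w$.
\end{proof}

Let $U=\{u : x_u\ne y_u\}$, so that $\card U\ge\delta n>m$. For $u,v\in U$ write $u\to v$ if every $z\in D$ with $z_u=y_u$ has $z_v=y_v$. This relation is reflexive and transitive. If $u\to v$ and $v\to u$, then $u$ and $v$ are equivalent in $D$, since the alphabet is binary. As $D$ is fine, every strongly connected component has size at most $\gamma n$.

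Order the components so that each arrow stays within a component or goes to an earlier one. Let $A$ be the union of the longest initial segment of total size at most $m$. Then $m-\gamma n\le\card A\le m$, and no arrow leaves $A$. Let $w$ be the hybrid that equals $y$ on $A$ and $x$ elsewhere.

We claim that $D$ realizes the restriction of $w$ to any set of at most two coordinates. If the set misses $A$, then $x$ realizes it. If it misses $U\setminus A$, then $y$ does. Otherwise it is $\{u,v\}$ with $u\in A$ and $v\in U\setminus A$. Since $u\not\to v$, some $z\in D$ has $z_u=y_u$ and $z_v\ne y_v$. The alphabet is binary, so $z_v=x_v$, and $z$ agrees with $w$ on $u$ and $v$.

Finally, let $h$ be a test that rejects $w$. The restriction of $w$ to $h$ is not realized by $D$, so it contains an obstruction. By the previous paragraph this obstruction has at least three coordinates, and on each of them it agrees with $x$ or with $y$. It therefore agrees with one of the two words on at least two coordinates, which means that $h$ is critical for $(D,x)$ or for $(D,y)$. By Claim~\ref{claim:far}, such tests have total probability at least $\eps/2$.\qed

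\section{Dense LTCs over larger alphabets cannot be \ccc}

We turn to general alphabets.

\medskip\noindent{\bf Theorem~\ref{thm:sigma}.~}{\em
Let $q\ge3$, and let $C\subseteq\Sigma^n$ have distance $\delta$ and a $q$-query $(\tau,\eps)$-tester. If the tester has LOF constraints and density $dn^{q-3}$, then the rate of $C$ is $O(1/\sqrt d)$. If it has $1$-spread $d$, then the rate is $O(1/d)$.}\medskip

We use the same algorithm, and keep the notation of Section~\ref{sec:binary}. The input $x\in C$ is fixed until we apply Lemma~\ref{lemma:bound}.

\subsection{LOF constraints}

Set $K=\sqrt{\eps d}/(2q^2)$, and write $u\mapsto s$ for the pattern that assigns $s$ to $u$ and is undefined elsewhere. Call $u$ {\em heavy} at time $t$ if $\lambda_t(u\mapsto s)>K$ for some $s\in\Sigma$. Let $\eta_t$ be the probability that $h\sim\mu$ contains a heavy coordinate. By Claim~\ref{claim:L}, each coordinate is heavy for at most $\card\Sigma n/K$ steps in expectation, so
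\begin{equation}\label{eq:heavy}
\sum_t\E[\eta_t]\le q\card\Sigma n/K .
\end{equation}
Let $\phi_t$ be the probability that $h\sim\mu$ contains at least three coordinates that are free in $D_t$. Two lemmas take the place of Lemma~\ref{lemma:hybrid}. Both assume LOF constraints.

\begin{lemma}\label{lemma:lof-lower}
If $D_t$ is fine and $\card{D_t}\ge2$, then $\phi_t\ge\eps/2$.
\end{lemma}

\begin{lemma}\label{lemma:lof-upper}
If the tester has density $dn^{q-3}$, then $\phi_t\le\beta(D_t,x)+\eta_t+\eps/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}, first part]
By the two lemmas, $\beta(D_t,x)+\eta_t\ge\eps/4$ whenever $D_t$ is fine and $\card{D_t}\ge2$. The tester has $2$-spread $d$ by~\eqref{eq:spread}. Lemmas~\ref{lemma:fine} and~\ref{lemma:critical} and inequality~\eqref{eq:heavy} therefore give
\[
\sum_t\Pr[\card{D_t}\ge2]\ \le\ \frac{q^2(\card\Sigma+1)^q\,n}{\eps\sqrt d}+\frac{8q^3\card\Sigma\,n}{\eps^{3/2}\sqrt d}+\frac{16q^2}{\eps^2}.
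\]
This is $O(n/\sqrt d)$ since $d\le n^2$. Average over $x$ and apply Lemma~\ref{lemma:bound}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:lof-lower}]
Take $y\in D_t$ with $y\ne x$. The set on which $x$ and $y$ differ is a union of equivalence classes and has more than $m$ elements. So it contains a union of classes $A$ with $m-\gamma n\le\card A\le m$. Let $w$ equal $y$ on $A$ and $x$ elsewhere.

If $h$ has exactly two free coordinates, then they are equivalent by the LOF property, so $A$ contains both or neither. Hence $w_h\in\{x_h,y_h\}$ whenever $h$ has at most two free coordinates, and such a test accepts $w$. Now apply Claim~\ref{claim:far}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:lof-upper}]
For each free coordinate $u$ that is not heavy, fix a symbol $s(u)\ne x_u$ such that $D_t$ realizes $u\mapsto s(u)$. Put $N(u)=L_t(u\mapsto s(u))$, so $\card{N(u)}\le K$.

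Consider a test $h$ that is not critical, contains no heavy coordinate, and whose set $F$ of free coordinates has size at least three. Let $u\in F$. By the LOF property, $D_t$ does not realize the pattern on $h$ that equals $s(u)$ at $u$ and equals $x$ elsewhere. So this pattern contains an obstruction. The obstruction involves $u$, because $x\in D_t$. It involves another coordinate $f(u)$, because $u\mapsto s(u)$ is realized. It involves no further coordinate, because $h$ is not critical. Thus $f(u)\in N(u)$. Moreover $f(u)$ is free, since otherwise any word of $D_t$ with $s(u)$ at $u$ would extend the obstruction.

We have obtained a map $f:F\to F$ without fixed points. If $f(f(u))\ne u$ for some $u$, there are distinct positions $a,b,c$ with $h_b\in N(h_a)$ and $h_c\in N(h_b)$. Otherwise $f$ is an involution, and as $\card F\ge3$ there are distinct positions $a,b,a',b'$ with $h_b\in N(h_a)$ and $h_{b'}\in N(h_{a'})$. There are at most $q^4$ choices of positions in the two cases together, and each choice allows at most $n^{q-2}K^2$ tuples. Every tuple has probability at most $1/(dn^{q-2})$. These tests therefore have total probability at most $q^4K^2/d=\eps/4$.
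\end{proof}

\subsection{Arbitrary constraints}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}, second part]
Suppose that $D_t$ contains a word $y\ne x$. Choose any $m$ coordinates on which $x$ and $y$ differ, and let $w$ equal $y$ on them and $x$ elsewhere. Then $w$ is rejected with probability at least $\eps$.

If $h$ rejects $w$, the restriction of $w$ to $h$ contains an obstruction $\pi$ of $D_t$. Since $y$ does not extend $\pi$, the pattern $\pi$ agrees with $x$ at some coordinate $h_a$. Deleting this coordinate leaves a pattern $\sigma$ that $D_t$ realizes, with $h_a\in L_t(\sigma)$. Let $\rho$ be the tuple of the other $q-1$ queries, so $\sigma\in P(\rho)$, and let $p(\rho)=\max_u\Pr[h_a=u\mid\rho]$. Then
\[
\eps\cdot\mathbf 1_{\card{D_t}\ge2}\ \le\ \sum_{a=1}^q\E_\rho\sum_{\sigma\in P(\rho)}p(\rho)\,\lambda_t(\sigma).
\]
Here $\card{P(\rho)}\le(\card\Sigma+1)^{q-1}$ and $\E_\rho[p(\rho)]\le1/d$. Take expectations and sum over $t$. Claim~\ref{claim:L} and Lemma~\ref{lemma:bound} give
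\[
\log_{\card\Sigma}\card C\le q(\card\Sigma+1)^{q-1}\cdot\frac n{\eps d}.\qedhere
\]
\end{proof}

\section{Limits on further improvements}

\subsection{The tradeoff between rate and density is tight}

We use the following result of First and Lazarovici.

\begin{theorem}[{\cite[Theorem 1.1]{FL}}]\label{thm:FL}
Suppose that $\Sigma=\bits$ and $r=3$, or that $\card\Sigma\ge3$ and $r=2$. There are $R_0,\delta_0,\kappa>0$ and, for infinitely many $\ell$, a code $C_0\subseteq\Sigma^\ell$ of rate at least $R_0$ and distance $\delta_0$, with a non-adaptive $r$-query tester that accepts all codewords and rejects each word $z$ with probability at least $\kappa\cdot\dist(z,C_0)$. In the binary case $C_0$ can be taken linear, with every test checking membership in a linear subspace.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We treat both parts at once, with $r=3$ for the first and $r=2$ for the second. We must obtain density $dn^{q-r}$ and rate $\Omega(d^{-1/(r-1)})$.

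Take $C_0$ from Theorem~\ref{thm:FL}. In the binary case, replace each test by a uniformly random parity check that it implies, and query only the support of that check. This at most halves $\kappa$. In both cases, discarding empty tests, we may assume that a test is a tuple of $j$ distinct coordinates with $1\le j\le r$. Let $p_u$ be the probability that $u$ is queried, so $\sum_up_u\le r$.

\paragraph{The code.}
Set $\delta=\delta_0/3$, $\tau=\delta/3$ and $\theta=\tau/(4r)$. Let $k_u=1+\lfloor\theta\ell p_u\rfloor$ and $M=\sum_uk_u$. Then $k_u\ge\theta\ell p_u$ and $\ell\le M\le2\ell$. For an integer $t\ge2$, obtain $C$ from $C_0$ by replacing each coordinate $u$ with a block of $tk_u$ copies, and appending a block $Z$ of $t\ell$ coordinates equal to a fixed symbol $0$. The length is $n=t(M+\ell)\le3t\ell$. So $C$ has distance $\delta$ and rate at least $R_0/(3t)$, and it is linear in the binary case.

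\paragraph{A weighted tester.}
Make one of the following choices, each with probability $1/3$.
\begin{enumerate}
\item Draw a test $(u_1,\ldots,u_j)$ of $C_0$, and query a uniform copy of each $u_i$.
\item Query a uniform coordinate outside $Z$, and a uniform other copy in its block.
\item Query a uniform coordinate of $Z$.
\end{enumerate}
Complete the tuple to length $q$ with independent uniform coordinates of $Z$, and accept if the local view is that of a codeword of $C$. In the binary case the constraints are LOF: the queried coordinates in $Z$ are constant, and those outside $Z$, if any, all take part in one parity check.

Under the first choice, a given tuple has probability at most $(p_{u_1}/k_{u_1})\,t^{-q}\ell^{-(q-j)}$. Under the second it has probability at most $2t^{-q}\ell^{-(q-1)}$, and under the third at most $(t\ell)^{-q}$. Each of these is at most $1/(\theta t^q\ell^{q-r+1})$. A set $e$ of coordinates underlies at most $q^q$ tuples. So the probability $\nu(e)$ that exactly the set $e$ is queried is at most $1/N$, where
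\[
N=\theta q^{-q}\,t^q\ell^{q-r+1}\ \ge\ \theta(3q)^{-q}\,t^{r-1}n^{q-r+1}.
\]

For soundness, let $\dist(w,C)\ge\tau$. Let $z_u$ be a most frequent symbol of $w$ in block $u$, and let $\xi_u$ be the fraction of that block that differs from $z_u$. Put $\xi=\sum_uk_u\xi_u/M$, and let $\zeta$ be the fraction of nonzero symbols in $Z$. Compare $w$ with the encoding of the word of $C_0$ nearest to $z$. Since $\sum_u(k_u-1)\le\theta r\ell$, we get
\[
\tau\ \le\ \xi+\zeta+\dist(z,C_0)+\tau/4 .
\]
Let $\alpha=\min(\tau/8,\kappa\tau\theta/8)$. The second choice rejects with probability at least $\xi$, and the third with probability at least $\zeta$. If both $\xi$ and $\zeta$ are below $\alpha$, then $\dist(z,C_0)\ge\tau/2$. In that case the first choice reads a copy that disagrees with $z$ with probability at most $\sum_up_u\xi_u\le2\xi/\theta\le\kappa\tau/4$, so it rejects with probability at least $\kappa\tau/2-\kappa\tau/4\ge\alpha$. In all cases $w$ is rejected with probability at least $\alpha/3$.

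\paragraph{Removing the weights.}
Put each set $e$ into $E$ independently with probability $N\nu(e)\le1$. By the Chernoff bound, $N/2\le\card E\le2N$ except with probability $2\exp(-N/8)$. Likewise, a fixed $w$ with $\dist(w,C)\ge\tau$ is rejected by at least $\alpha N/6$ members of $E$, except with probability $\exp(-\alpha N/24)$. We have $N=\Omega(tn)$, so there is a constant $t_0\ge2$ such that for $t\ge t_0$ a union bound over all $\card\Sigma^n$ words succeeds. This gives a non-weighted $(\tau,\alpha/12)$-tester whose density is at least $N/(2n)\ge c_0t^{r-1}n^{q-r}$, where $c_0=\theta(3q)^{-q}/2$.

Given $d\ge1$, take $t=\max\big(t_0,\lceil(d/c_0)^{1/(r-1)}\rceil\big)$. The density is then at least $dn^{q-r}$, and the rate is at least $R_0/(3t)=\Omega(d^{-1/(r-1)})$. All constants are independent of $d$ and $\ell$.
\end{proof}

\subsection{The hypotheses are needed}

Take $d=1$ in Theorem~\ref{thm:tight}. The first part gives binary \ccc-LTCs of density $n^{q-3}$, which have $3$-spread $n$ by~\eqref{eq:spread}. So unpredictable pairs of queries in Theorem~\ref{thm:main} cannot be replaced by unpredictable triples.

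The second part gives \ccc-LTCs of density $n^{q-2}$, and hence of $2$-spread $n$, over every alphabet with at least three symbols. So Theorem~\ref{thm:main} fails over every such alphabet, and the LOF assumption cannot be dropped from the first part of Theorem~\ref{thm:sigma}.

We have not determined the best dependence on $q$ and $\eps$. In particular, we do not know whether the factor $3^q$ in Theorem~\ref{thm:main} can be replaced by a polynomial in $q$.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and A.~Shapira. Testing satisfiability. {\em J. Algorithms} 47, 2003.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij. Independent sets in hypergraphs. {\em J. Amer. Math. Soc.} 28, 2015.

\bibitem{BGS} E.~Ben-Sasson, O.~Goldreich and M.~Sudan. Bounds on 2-query codeword testing. In {\em RANDOM}, 2003. ECCC TR03-019.

\bibitem{BV} E.~Ben-Sasson and M.~Viderman. Towards lower bounds on locally testable codes via density arguments. {\em Computational Complexity} 21, 2012. ECCC TR10-200.

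\bibitem{BS} E.~Blais and C.~Seth. New graph and hypergraph container lemmas with applications in property testing. arXiv:2403.18777, 2024.

\bibitem{DELLM} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky and S.~Mozes. Locally testable codes with constant rate, distance, and locality. In {\em STOC}, 2022. arXiv:2111.04808.

\bibitem{DK} I.~Dinur and T.~Kaufman. Dense locally testable codes cannot have constant rate and distance. In {\em RANDOM}, 2011. arXiv:1012.2738.

\bibitem{DORS} Y.~Dodis, R.~Ostrovsky, L.~Reyzin and A.~Smith. Fuzzy extractors: how to generate strong keys from biometrics and other noisy data. {\em SIAM J. Comput.} 38, 2008.

\bibitem{FK} U.~A.~First and T.~Kaufman. Cosystolic expansion of sheaves on posets with applications to good 2-query locally testable codes and lifted codes. arXiv:2403.19388, 2024.

\bibitem{FL} U.~A.~First and S.~Lazarovici. Good locally testable codes with small alphabet and small query size. arXiv:2512.16082, 2025.

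\bibitem{GS} O.~Goldreich and M.~Sudan. Locally testable codes and PCPs of almost-linear length. {\em J. ACM} 53, 2006.

\bibitem{IS} E.~Iceland and A.~Samorodnitsky. On coset leader graphs of structured linear codes. arXiv:1802.01184, 2018.

\bibitem{PK} P.~Panteleev and G.~Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. In {\em STOC}, 2022.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers. {\em Invent. Math.} 201, 2015.

\end{thebibliography}

\end{document}
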